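\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{Th}{Theorem}
\newtheorem{Coro}[Th]{Corollary}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Def}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inc}{\mathrm{in}}
\renewcommand{\Im}{\operatorname{Im}}
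\renewcommand{\Re}{\operatorname{Re}}

\title{KAM Tori and Isospectral Invariants of Billiard Tables:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Popov and Topalov proved that a nondegenerate Diophantine torus of a billiard table, together
with most of the tori near it, persists in a $C^1$ family under a $C^1$ deformation of the
metric. They also proved that the average actions and the Birkhoff normal forms of these tori do
not change if the deformation is weakly isospectral. We give a short, self-contained proof of
their theorem, in every dimension and for Dirichlet, Neumann and Robin boundary conditions. The
tori come from one Newton iteration for a generating function. The spectral statement is proved
for one torus at a time, with a quasi-mode given by a single Gaussian integral. No Fourier
integral operators, quantum normal forms or Maslov indices are needed.
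\end{abstract}

\tableofcontents

\section{Introduction}

This article is about the information that the spectrum of a billiard table carries on its KAM
tori. Let $X$ be a smooth compact manifold of dimension $n=d+1\ge2$ with boundary $\Gamma$, and
let $g_t$, $0\le t\le1$, be a $C^1$ family of Riemannian metrics on $X$. By a $C^1$ family we
always mean a $C^1$ map with values in a space of $C^\infty$ objects.

The classical route from the spectrum to the dynamics goes through the wave trace and the closed
geodesics. It gives spectral rigidity of negatively curved surfaces \cite{GK} and infinitesimal
rigidity of the ellipse \cite{HZ}. Near a KAM torus, however, closed geodesics may be degenerate
and their lengths may coincide. Popov and Topalov got around this by following quasi-modes along
the deformation. They did so first for deformations of a Robin coefficient \cite{PT1}, and then
for deformations of the metric \cite{PT2}. For the \emph{length} spectrum, the invariance of the
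KAM circles of convex planar domains goes back to Popov \cite{P}, and these circles play a part
in the recent rigidity results \cite{FKS,FKT}.

Let $\Delta_t\ge0$ be the Laplace--Beltrami operator of $g_t$ with the boundary condition
$u|_\Gamma=0$ or $(\partial_\nu u-Ku)|_\Gamma=0$. Here $\nu$ is the outward unit normal of $g_t$
and $K\in C^\infty(\Gamma,\R)$. Following \cite{PT2}, we call the deformation \emph{weakly
isospectral} if there are intervals $[\mathsf a_j,\mathsf b_j]$ and constants $c>0$, $d_0\ge0$
such that
\begin{enumerate}
\item[(H$_1$)] $\mathsf a_j\to\infty$, \ $\mathsf b_j-\mathsf a_j=o(\sqrt{\mathsf a_j})$, \ and \
$\mathsf a_{j+1}-\mathsf b_j\ge c\,\mathsf b_j^{-d_0}$ for all $j$;
\item[(H$_2$)] above some level independent of $t$, all the eigenvalues of all the $\Delta_t$ lie
in $\bigcup_j[\mathsf a_j,\mathsf b_j]$.
\end{enumerate}
Isospectral deformations have this property \cite[Lemma 2.2]{PT1}.

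Suppose that the billiard in $(X,g_0)$ has a Diophantine invariant torus with a nondegenerate
Birkhoff normal form. The main theorem of \cite{PT2}, which is Theorem \ref{th:main} below,
answers two questions in the affirmative.

\medskip\noindent
\underline{Problem I.} \emph{Do this torus and most of its neighbours continue to $C^1$ families
of invariant tori, on a common interval of $t$?}

\medskip\noindent
\underline{Problem II.} \emph{Are the average actions and the Liouville classes of these tori
constant when the deformation is weakly isospectral?}

\medskip
The proof in \cite{PT2} is the only one we know. It develops a KAM theory that yields a $C^1$
family of Birkhoff normal forms along a whole Cantor set of tori. It then builds a microlocal
monodromy operator, brings it to a quantum normal form, and selects quasi-modes by an arithmetic
``strong quantization condition''. We show that none of these steps is needed for the theorem.

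\medskip\noindent
\underline{\em Sketch of the proof.}
For Problem I we enlarge the Diophantine exponent. A single Diophantine class then has the
required density at the given frequency, so a single Newton iteration produces all the tori.
Their regularity in the parameters is read off afterwards from the linearized equation.

For Problem II we fix one family of tori, with mean chord length $\ell_t$, and an
\emph{arbitrary} large number $\lambda$. We superpose Gaussian wave packets of frequency
$\lambda$ over the chords issuing from the torus. The complex phase is global, so caustics play
no role. We choose it so that incoming and outgoing packets have the same phase on $\Gamma$. The
amplitude is then found by solving one homological equation at each order. For
$t_0\le t\le t_0+1/\lambda$ this gives a continuous quasi-eigenvalue $\cE(t)$, accurate to any
prescribed order, with
\[
\cE(t)-\cE(t_0)=-2\lambda^2\,\frac{\ell_t-\ell_{t_0}}{\ell_{t_0}}+o(\lambda).
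\]
The Maslov and subprincipal corrections do not have to be computed. They contribute $\lambda$
times a continuous function of $t$, and so they disappear into the $o(\lambda)$. Since $\cE(t)$
cannot cross the gaps in (H$_1$), we get $\dot\ell_{t_0}=0$. Finally, the Liouville class is the
derivative of the average action with respect to the frequency.

\medskip
Several ingredients are borrowed. Trapping a continuous quasi-eigenvalue between the gaps, on a
window of length $1/\lambda$, is the idea of Popov and Topalov \cite{PT1,PT2}. Quasi-modes on
Diophantine tori, with a bounded error in the quantization conditions, are due to Lazutkin
\cite{La} and Colin de Verdi\`ere \cite{CV}. Global complex phases were developed by Laptev,
Safarov and Vassiliev \cite{LSV} (see also \cite{LS}), and superpositions of coherent states
along invariant manifolds by Karasev \cite{Ka} and by Paul and Uribe \cite{PU}. The Newton step
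is the one of Moser, Salamon--Zehnder and Levi--Moser \cite{SZ,LM}, applied to Percival's
variational principle \cite{Pe}. Enlarging the exponent is a familiar device; for the
accumulation of KAM tori see \cite{EFK}. Our contribution is the direct argument for a single
torus in Sections \ref{sec:quasi} and \ref{sec:iso}, and the way it removes the need for families
of normal forms. We use no result of \cite{PT1,PT2} in the proofs. We do not reprove the finer
KAM estimates of \cite{PT2}, which serve other theorems there.

Section \ref{sec:results} contains the definitions and the statements. Section \ref{sec:tori}
solves Problem I by means of a KAM theorem whose proof is given in Section \ref{sec:KAM}. The
quasi-modes are constructed in Section \ref{sec:quasi} and applied in Section \ref{sec:iso}.

\section{Main Results}\label{sec:results}

We write $\T^d=\R^d/2\pi\Z^d$, $\|\cdot\|_s$ for the $C^s$ norm with $s$ an integer, and
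$[\,\cdot\,]$ for the mean value of a function on a compact group.

\subsection{Billiard ball map and Kronecker tori}

A covector $\varrho\in T^*\Gamma$ of $g_t$-length less than one is the tangential part of a
unique inward unit covector. Suppose that the corresponding geodesic first returns to $\Gamma$
after time $T_t(\varrho)$, and does so transversally. Then $B_t(\varrho)$ is defined as the
tangential part of its final covector. The map $B_t$ is injective, and $B_t$ and $T_t$ are $C^1$
families defined on an open set of $(t,\varrho)$. The first variation formula for the length
reads
\begin{equation}\label{eq:exact}
B_t^*(\xi\,dx)-\xi\,dx=dT_t .
\end{equation}
Fix $m\ge1$, and put $P_t=B_t^m$ and $A_t=\sum_{j<m}T_t\circ B_t^j$.

For $\kappa>0$ and $\tau>d$, let $D(\kappa,\tau)$ be the set of $\omega\in\R^d$ such that
\begin{equation}\label{eq:dioph}
\dist(\langle k,\omega\rangle,2\pi\Z)\ge\kappa|k|^{-\tau}\qquad\text{for all }0\ne k\in\Z^d,
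\end{equation}
where $|k|=\sum|k_j|$. Such frequencies are called Diophantine. For fixed $\tau$ the set
$\bigcup_\kappa D(\kappa,\tau)$ has full measure.

\begin{Def}
A Kronecker torus $\Lambda_t(\omega)$ of $P_t$ is the image of a smooth embedding $f_t$ of $\T^d$
in the domain of $P_t$ such that $P_t(f_t(\theta))=f_t(\theta+\omega)$. A $C^1$ family of such
tori is given by a $C^1$ family of embeddings.
\end{Def}

The \emph{average action} $\beta_t(\omega)$ and the \emph{Liouville class} $I_t(\omega)\in\R^d$
of the torus are
\[
\beta_t(\omega)=[A_t\circ f_t],\qquad
I_t(\omega)=\big([(f_t^*\xi\,dx)(\partial_{\theta_j})]\big)_{1\le j\le d}.
\]
(In \cite{PT2} they carry other constant factors, which makes no difference to the statements.)
If $\omega$ is Diophantine, $P_t$ has a \emph{Birkhoff normal form} at the torus
\cite[Proposition 9.13]{La}. This means that there are a smooth function $L_t$ and an exact
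symplectic diffeomorphism $\chi$, defined near $\T^d\times\{I_t(\omega)\}$, such that
$\chi(\theta,I_t(\omega))=f_t(\theta)$ and
\begin{equation}\label{eq:BNF}
\chi^{-1}P_t\chi(\varphi,J)=(\varphi+\nabla L_t(J),J)+O(|J-I_t(\omega)|^\infty).
\end{equation}
One normalizes $L_t$ by
\begin{equation}\label{eq:L}
\nabla L_t(I_t(\omega))=\omega,\qquad
L_t(I_t(\omega))=\langle\omega,I_t(\omega)\rangle-\beta_t(\omega).
\end{equation}
The normal form is \emph{nondegenerate} if $\partial^2L_t(I_t(\omega))$ is invertible.

\subsection{Statements}

\begin{Th}[Popov--Topalov]\label{th:main}
Suppose that $P_0$ has a Kronecker torus $\Lambda_0(\omega_0)$ with
$\omega_0\in D(\kappa_0,\tau)$ and with a nondegenerate Birkhoff normal form. Then there are
$\delta>0$ and a set $\Xi\subset\bigcup_\kappa D(\kappa,\tau)$ containing $\omega_0$ with the
following properties.
\begin{enumerate}
\item The torus $\Lambda_0(\omega_0)$ extends to a $C^1$ family of Kronecker tori
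$\Lambda_t(\omega_0)$ of $P_t$, $t\in[0,\delta]$.
\item For every $\omega\in\Xi$ there is a $C^1$ family of Kronecker tori $\Lambda_t(\omega)$ of
$P_t$, $t\in[0,\delta]$. The balls $B(\omega_0,\varepsilon)$ satisfy
\[
\frac{\meas(\Xi\cap B(\omega_0,\varepsilon))}{\meas B(\omega_0,\varepsilon)}=1-O(\varepsilon)
\qquad\text{as }\varepsilon\to0 .
\]
\item If {\rm(H$_1$)--(H$_2$)} hold, then $\beta_t(\omega)$, $I_t(\omega)$ and
$L_t(I_t(\omega))$ do not depend on $t\in[0,\delta]$, for every $\omega\in\Xi$.
\end{enumerate}
\end{Th}

This contains \cite[Theorem 1]{PT2}. There $\omega_0$ is also required to have positive density
in $D(\kappa_0,\tau)$, and $\Xi$ may change when the interval is enlarged. Deformations of the
boundary \cite[Theorem 2]{PT2} reduce to deformations of the metric by a pull-back.

The spectral part of Theorem \ref{th:main} will follow from a statement about a single family of
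tori, in which no nondegeneracy is assumed.

\begin{Th}\label{th:single}
Let $\Lambda_t(\omega)$, $t\in[0,\delta]$, be any $C^1$ family of Kronecker tori of $P_t$ with a
fixed Diophantine frequency. If {\rm(H$_1$)--(H$_2$)} hold, then $\beta_t(\omega)$ is constant.
\end{Th}

We also recover the invariance of the whole normal form.

\begin{Coro}\label{cor:BNF}
In item 3 of Theorem \ref{th:main}, the Taylor series of $L_t$ at $I_t(\omega)$ does not depend
on $t$.
\end{Coro}

\subsection{The homological equation}

Small divisors enter only through the next lemma. Let $Y=\T^d\times\Z/m\Z$, and let $R$ be the
translation of $Y$ by $(\omega/m,1)$. The case $m=1$ is that of the translation of $\T^d$ by
$\omega$.

\begin{Lemma}\label{lem:hom}
Let $\omega\in D(\kappa,\tau)$ and let $\mu>\tau+d$ be an integer. If $p\in C^\infty(Y)$ and
$[p]=0$, then $w\circ R-w=p$ has a unique continuous solution with $[w]=0$. It satisfies
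$\|w\|_s\le C_s\|p\|_{s+\mu}$, uniformly in $\omega\in D(\kappa,\tau)$.
\end{Lemma}

\begin{proof}
A nontrivial character of $Y$, of frequency $k\in\Z^d$, is an eigenfunction of $R$ with some
eigenvalue $\varsigma$. If $k=0$, then $\varsigma\ne1$ is an $m$-th root of unity. If $k\ne0$,
then $m|\varsigma-1|\ge|\varsigma^m-1|=|e^{i\langle k,\omega\rangle}-1|\ge c|k|^{-\tau}$. Divide
the Fourier coefficients of $p$, which are $O((1+|k|)^{-s-\mu}\|p\|_{s+\mu})$, by $\varsigma-1$.
\end{proof}

\section{Kronecker tori of $C^1$ deformations}\label{sec:tori}

In this section we prove items 1 and 2 of Theorem \ref{th:main}. Put
\[
\tau_1=d+(d+1)(\tau+1),\qquad D=D(\kappa_0/2,\tau_1).
\]

\begin{Lemma}\label{lem:measure}
We have $\omega_0\in D$ and $\meas(B(\omega_0,\varepsilon)\setminus D)=O(\varepsilon^{d+1})$.
\end{Lemma}

\begin{proof}
Let $N=(\kappa_0/2\varepsilon)^{1/(\tau+1)}$. If $|\omega-\omega_0|<\varepsilon$ and
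$0<|k|\le N$, then
$\dist(\langle k,\omega\rangle,2\pi\Z)\ge\kappa_0|k|^{-\tau}-|k|\varepsilon
\ge\frac12\kappa_0|k|^{-\tau}$. So only the inequalities with $|k|>N$ in the definition of $D$
can fail. The $k$-th one fails on a subset of $\T^d$ of measure $O(|k|^{-\tau_1})$, and
$\sum_{|k|>N}|k|^{-\tau_1}=O(N^{d-\tau_1})=O(\varepsilon^{d+1})$.
\end{proof}

Let $\chi$ be the map in \eqref{eq:BNF} for the torus $\Lambda_0(\omega_0)$, and write
$\chi^*(\xi\,dx)=J\,d\varphi+d\Psi$. Lift $\widetilde P_t=\chi^{-1}P_t\chi$ to a map
$(x,J)\mapsto(x',J')$ with $x,x'\in\R^d$, so that $x'=x+\omega_0$ when $t=0$ and
$J=I_0(\omega_0)$. At these points $\partial x'/\partial J$ is the invertible matrix
$\partial^2L_0(I_0(\omega_0))$. Hence $(x,x')$ can be used as coordinates when $t$ and
$|x'-x-\omega_0|$ are small. In these coordinates put
\[
h_t(x,x')=A_t\circ\chi+\Psi-\Psi\circ\widetilde P_t .
\]
By \eqref{eq:exact}, $J'dx'-J\,dx=dh_t$, that is, $J=-\partial_1h_t$ and $J'=\partial_2h_t$.

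For a function $u$ on $\R^d$ write $u^\pm=u(\cdot\pm\omega)$. We look for $u=\id+v$, with
$v\in C^\infty(\T^d,\R^d)$, solving
\begin{equation}\label{eq:EL}
E_{t,\omega}(u):=\partial_2h_t(u^-,u)+\partial_1h_t(u,u^+)=0 .
\end{equation}
The functions $h_t$ satisfy the hypotheses of the next theorem, with
$\partial_1\partial_2h_0(x,x+\omega_0)=-\partial^2L_0(I_0(\omega_0))^{-1}$.

\begin{Theorem}\label{th:KAM}
Let $h_t$ be a $C^1$ family of real functions on $\{|x'-x-\omega_0|\le r_0\}$, invariant under
the diagonal action of $2\pi\Z^d$. Suppose that $E_{0,\omega_0}(\id)=0$ and that
$\partial_1\partial_2h_0(x,x+\omega_0)$ is a constant invertible matrix. Then there is $\delta>0$
such that \eqref{eq:EL} has a solution $u_{t,\omega}=\id+v_{t,\omega}$ for all $t\in[0,\delta]$
and $\omega\in D\cap B(\omega_0,\delta)$, with the following properties. Each $u_{t,\omega}$ is a
diffeomorphism, and $v_{0,\omega_0}=0$. In every $C^s$ norm, $v_{t,\omega}$ is Lipschitz in
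$(t,\omega)$ and $C^1$ in $t$.
\end{Theorem}

The theorem is proved in Section \ref{sec:KAM}. With $u=u_{t,\omega}$, set
\[
f_{t,\omega}=\chi\big(u,-\partial_1h_t(u,u^+)\big).
\]
This is an embedding of $\T^d$, and \eqref{eq:EL} says exactly that
$P_t\circ f_{t,\omega}=f_{t,\omega}^+$. Let $\Xi$ be the set of those points of
$D\cap B(\omega_0,\delta)\cap\bigcup_\kappa D(\kappa,\tau)$ at which $D$ has Lebesgue density
one. By Lebesgue's density theorem, $\Xi$ differs from $D\cap B(\omega_0,\delta)$ by a null set.
Lemma \ref{lem:measure} shows that $\omega_0\in\Xi$ and gives the measure estimate. This proves
items 1 and 2.

\begin{Lemma}\label{lem:gradient}
For $\omega,\omega'\in\Xi$ we have
$\beta_t(\omega')-\beta_t(\omega)=\langle I_t(\omega),\omega'-\omega\rangle
+O(|\omega'-\omega|^2)$.
\end{Lemma}

\begin{proof}
Let $u=u_{t,\omega}$, $u'=u_{t,\omega'}$ and $\eta=|\omega'-\omega|$. The terms containing $\Psi$
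have mean zero, so
\[
\beta_t(\omega)=[h_t(u,u^+)],\qquad I_t(\omega)=[(Du^+)^T\partial_2h_t(u,u^+)].
\]
Since $\|u'-u\|_1=O(\eta)$, we have
$u'(\cdot+\omega')=u^++(u'-u)^++Du^+(\omega'-\omega)+O(\eta^2)$. Expand
$\beta_t(\omega')=[h_t(u',u'(\cdot+\omega'))]$ to first order. The terms linear in $u'-u$ add up
to $[\langle E_{t,\omega}(u),u'-u\rangle]=0$, and the remaining linear term is
$\langle I_t(\omega),\omega'-\omega\rangle$.
\end{proof}

\section{Continuous families of quasi-modes}\label{sec:quasi}

In this section $f_t$ is a $C^1$ family of Kronecker tori of $P_t$ with a fixed Diophantine
frequency $\omega$, defined for $t$ near $t_0$. We assume that the $m$ tori $B_t^jf_t(\T^d)$,
$0\le j<m$, are disjoint. This assumption will be removed in Section \ref{sec:iso}. Write
$I_t=I_t(\omega)$, and let $\ell_t=\beta_t(\omega)/m>0$ be the mean length of a chord.

\begin{Prop}\label{prop:quasi}
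Let $M,C_0>0$. There are continuous complex functions $e_0,\dots,e_{N-1}$ of $(t,b,\zeta)$,
defined for $t$ near $t_0$ and for $(b,\zeta)\in\R^d\times\R$ with $|b|,|\zeta|\le C_0$, such
that the following holds.
\begin{enumerate}
\item[(i)] $e_0=-2\zeta/\ell_t+e_*(t)$, where $e_*$ is continuous and depends on $t$ only.
\item[(ii)] If $\lambda$ is large enough, uniformly in $(t,b,\zeta)$, and if
\begin{equation}\label{eq:quant}
k:=\lambda I_t+b\in\Z^d,\qquad
\zeta\in\lambda\ell_t-\langle k,\omega\rangle/m+2\pi\Z,
\end{equation}
then $\cE=\lambda^2+\sum_{j<N}\lambda^{1-j}e_j(t,b,\zeta)$ satisfies
$\dist(\cE,\Spec\Delta_t)\le\lambda^{-M}$.
\end{enumerate}
\end{Prop}

Until the end of the section we drop the index $t$. The phases and the coefficients of the
amplitudes constructed below do not depend on $\lambda$. They are obtained from $g_t$, $f_t$, $b$
and $\zeta$ by finitely many operations that are continuous in the $C^\infty$ topology: solving
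ordinary differential equations, taking implicit functions, algebraic operations,
differentiation, integration, and Lemma \ref{lem:hom}. They are therefore continuous in
$(t,b,\zeta)$. We keep $t$ so close to $t_0$ that the domains and the cut-off functions can be
chosen independent of $t$. All estimates are then uniform.

\subsection{The flow-out of the torus}

Define $F:Y\to T^*\Gamma$ by $F(\theta,j)=B^jf(\theta-j\omega/m)$ for $0\le j<m$. This is an
embedding, and $B\circ F=F\circ R$. From now on $\theta$ denotes a point of $Y$, and we write $T$
for $T\circ F$, so that $[T]=\ell$. In $\langle I,\theta\rangle$ and $\langle b,\theta\rangle$ we
use a lift to $\R^d$ of the first component of $\theta$, to which $R$ adds $\omega/m$.

Let $W$ solve $W\circ R-W=T-\ell$. By \eqref{eq:exact} the form $F^*(\xi\,dx)-dW$ is
$R$-invariant. Its coefficients are therefore constant, and
\[
F^*(\xi\,dx)=\langle I,d\theta\rangle+dW .
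\]

Extend $X$ to a slightly larger manifold $\widetilde X$, and extend $g$ by Seeley's continuous
linear extension operator \cite{Se}. For $\alpha=(\theta,r)$ let
$(x(\alpha),\xi(\alpha))\in T^*\widetilde X$ be the position and the momentum at time $r$ of the
unit speed geodesic that enters $X$ at $r=0$ with tangential momentum $F(\theta)$. We let
$\alpha$ range over
\[
\cA=\{(\theta,r):\ \theta\in Y,\ -\epsilon\le r\le T_{t_0}(\theta)+\epsilon\}.
\]
Here $\epsilon>0$ is so small that $x(\alpha)\notin X$ for $r\notin[0,T(\theta)]$. The geodesics
are transversal to $\Gamma$, so $(x,\xi)$ is an immersion. The geodesic flow preserves $\xi\,dx$
on the unit cosphere bundle, so on $\cA$ we have
\[
\xi\,dx=dS,\qquad S(\theta,r)=\langle I,\theta\rangle+W(\theta)+r .
\]
We write $\partial_1,\dots,\partial_n$ for the derivatives in $(\theta,r)$, with
$\partial_n=\partial_r$.

\subsection{Phase functions}

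Fix an auxiliary metric on $\widetilde X$ which is a product in a collar
$\Gamma\times\{|y_n|<1\}$ of $\Gamma=\{y_n=0\}$. Distances and exponential maps refer to this
metric, for which $\Gamma$ is totally geodesic. Let $\cC=\{(y,\alpha):y=x(\alpha)\}$, and near
$\cC$ put $z=\exp_{x(\alpha)}^{-1}y$.

\begin{Def}\label{def:phase}
A phase is a smooth complex function $\phi(y,\alpha)$ defined near $\cC$, with
$\phi-\langle I,\theta\rangle$ single valued, such that
\[
\phi=S\ \text{ and }\ d_y\phi=\xi\ \text{ on }\cC,\qquad \Im\phi\ge c|z|^2\ \text{ for some }c>0 .
\]
\end{Def}

An example is $\phi^0=S(\alpha)+\langle\xi(\alpha),z\rangle+\frac i2|z|^2$. Phases can be glued
by a partition of unity in $\alpha$. The definition and the next lemma apply equally to the
immersion $F:Y\to T^*\Gamma$, with $S(\theta,0)$ in place of $S$ and $d$ in place of $n$.

\begin{Lemma}\label{lem:division}
On $\cC$ a phase satisfies $\phi_\alpha=0$ and $\det\phi_{y\alpha}\ne0$. Every smooth function
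$q(y,\alpha)$ vanishing on $\cC$ can be written near $\cC$ as $q=\sum q_j\,\partial_j\phi$. If
$q$ vanishes to second order, then the $q_j$ vanish on $\cC$.
\end{Lemma}

\begin{proof}
Differentiate the two identities on $\cC$ with respect to $\alpha$, in local coordinates $y$.
This gives
\begin{equation}\label{eq:mixed}
\phi_\alpha=0,\qquad \phi_{y\alpha}=\xi_\alpha-\phi_{yy}x_\alpha\qquad\text{on }\cC .
\end{equation}
Suppose that $\phi_{y\alpha}v=0$ with $v\in\C^n$. Then
$\bar v^Tx_\alpha^T\xi_\alpha v=(\overline{x_\alpha v})^T\phi_{yy}(x_\alpha v)$. The left side is
real, because $\xi\,dx$ is closed and so $x_\alpha^T\xi_\alpha$ is real symmetric. As
$\Im\phi_{yy}>0$, we get $x_\alpha v=0$, and then $\xi_\alpha v=0$. Since $(x,\xi)$ is an
immersion, $v=0$.

Taylor's formula in $z$ now gives $\phi_\alpha=Zz$, with $Z$ invertible near $\cC$. It also gives
$q=\langle q^\flat,z\rangle$, where $q^\flat=\int_0^1(d_zq)(\varsigma z,\alpha)\,d\varsigma$.
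Hence $q=\langle q^\flat,Z^{-1}\phi_\alpha\rangle$.
\end{proof}

Let $\psi(y,\theta)$ be the restriction of $\phi^0(y,\theta,0)$ to $y\in\Gamma$. It is a phase
for $F$. The next lemma is what makes the reflection at the boundary elementary.

\begin{Lemma}\label{lem:phase}
There is a phase $\phi$ such that, for $y\in\Gamma$ and small $r$,
\begin{equation}\label{eq:ends}
\begin{aligned}
\phi(y,\theta,r)&=\psi(y,\theta)+\tfrac i2r^2,\\
\phi(y,\theta,T(\theta)+r)&=\psi(y,R\theta)+\tfrac i2r^2+\ell-\langle I,\omega\rangle/m .
\end{aligned}
\end{equation}
\end{Lemma}

\begin{proof}
Near either end of a chord, transversality lets us solve $x_n(\theta,\hat r)=y_n$ for
$\hat r=\hat r(\theta,y_n)$. Put
\[
\phi^1(y,\theta,r)=\phi^0(y,\theta,\hat r)+\tfrac i2(r-\hat r)^2 .
\]
On $\cC$ we have $\hat r=r$ and $\partial_r\phi^0=0$, so $\phi^1=S$ and $d_y\phi^1=\xi$ there.
Moreover $2\Im\phi^1=\dist(y,x(\theta,\hat r))^2+(r-\hat r)^2\ge c|z|^2$. Thus $\phi^1$ is a
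phase near the ends. Glue it to $\phi^0$ to obtain a phase $\phi$ that equals $\phi^1$ near the
ends.

For $y\in\Gamma$ we have $\hat r=0$ at the first end and $\hat r=T(\theta)$ at the second. The
first identity follows. For the second, note that the covectors $\xi(\theta,T(\theta))$ and
$\xi(R\theta,0)$ have the same base point and the same tangential part, and that the vector $z$
from this point to $y$ is tangent to $\Gamma$. Hence
\[
\phi^0(y,\theta,T(\theta))-\psi(y,R\theta)=S(\theta,T(\theta))-S(R\theta,0)
=\ell-\langle I,\omega\rangle/m .\qedhere
\]
\end{proof}

\subsection{Oscillatory integrals}

Assume \eqref{eq:quant}. An \emph{amplitude} is a smooth function $q(y,\alpha)$ defined near
$\cC$. Put
\[
\cU(q)(y)=\int_\cA e^{i\lambda\phi(y,\alpha)+i\langle b,\theta\rangle}\,
\rho(y,\alpha)\,q(y,\alpha)\,d\alpha,\qquad y\in X .
\]
The exponential is single valued because $\lambda I+b\in\Z^d$. The cut-off $\rho$ equals $1$ near
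$\cC$, and its support is so close to $\cC$ that the integrand vanishes near $\partial\cA$ for
$y\in X$. In the same way, if $q$ is defined near
$\cC_\Gamma=\{y=x(\theta,0),\ r=0\}\subset\Gamma\times Y\times\R$, put
\[
\cV(q)(y)=\int_{Y\times\R}e^{i\lambda(\psi(y,\theta)+ir^2/2)+i\langle b,\theta\rangle}\,
\rho\,q\,d\theta\,dr,\qquad y\in\Gamma ,
\]
with a cut-off $\rho$ equal to $1$ near $\cC_\Gamma$. The sign $\equiv$ means equality modulo
functions that are $O(\lambda^{-\infty})$ together with all their derivatives. The integrands are
exponentially small away from $\cC$ and $\cC_\Gamma$. So, modulo $\equiv$, the choice of $\rho$
and the derivatives of $\rho$ can be ignored.

Integration by parts gives, with $b_n=0$,
\begin{equation}\label{eq:parts}
\lambda\,\cU(q\,\partial_j\phi)\equiv\cU\big((i\partial_j-b_j)q\big).
\end{equation}
Together with Lemma \ref{lem:division} this yields the following rule.
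\begin{equation}\label{eq:rule}
\textit{If }q=0\textit{ on }\cC,\textit{ then }\ \cU(q)\equiv\lambda^{-1}\cU(\tilde q)\
\textit{ for some amplitude }\tilde q .
\end{equation}
The same rule holds for $\cV$ and $\cC_\Gamma$. Indeed, write $q=q|_{r=0}+r\,q_1$, apply
Lemma \ref{lem:division} for $\psi$ to the first term, and use
$ir=\partial_r(\psi+\frac i2r^2)$ for the second.

For $y\in\Gamma$ only the two ends of the chords contribute to $\cU(q)$. By \eqref{eq:ends} and
\eqref{eq:quant} their exponentials differ by the constant factor $e^{i\zeta}$, so
\begin{equation}\label{eq:trace}
\cU(q)|_\Gamma\equiv\cV\Big(q(y,\theta,r)+e^{i\zeta}
q\big(y,R^{-1}\theta,T(R^{-1}\theta)+r\big)\Big).
\end{equation}

For $a\in C^\infty(\cA)$ define functions on $Y$ by $a^\out(\theta)=a(\theta,0)$ and
$a^\inc(R\theta)=a(\theta,T(\theta))$. In the Dirichlet case put $\cB u=u|_\Gamma$ and
$\zeta'=\zeta+\pi$. In the Neumann and Robin cases put
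$\cB u=\lambda^{-1}(\partial_\nu u-Ku)|_\Gamma$ and $\zeta'=\zeta$.

\begin{Lemma}\label{lem:symbols}
There are $c_1\in C^\infty(\cA)$ and a nowhere vanishing $\gamma\in C^\infty(Y)$, both
independent of $b$ and $\zeta$, such that for every $a\in C^\infty(\cA)$
\begin{align*}
\lambda^{-1}(\Delta-\lambda^2)\,\cU(a)&\equiv\cU\big(-2i(\partial_r+c_1)a+\lambda^{-1}q\big),\\
\cB\,\cU(a)&\equiv\cV\big(\gamma\,(a^\out-e^{i\zeta'}a^\inc)+\lambda^{-1}q'\big),
\end{align*}
with some amplitudes $q$ and $q'$.
\end{Lemma}

\begin{proof}
Let $H(y,\xi)=\sum g^{jl}(y)\xi_j\xi_l$. Since $a$ does not depend on $y$,
\[
\lambda^{-1}(\Delta-\lambda^2)\,\cU(a)\equiv
\cU\big(\lambda(H(y,\phi_y)-1)a+i(\Delta\phi)a\big).
\]
The function $H(y,\phi_y)-1+2\partial_r\phi$ vanishes on $\cC$. By \eqref{eq:mixed} its
$y$-gradient on $\cC$ is
\[
H_y+\phi_{yy}H_\xi+2(\partial_r\xi-\phi_{yy}\partial_rx),
\]
and this is zero by Hamilton's equations $2\partial_rx=H_\xi$, $2\partial_r\xi=-H_y$. So
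Lemma \ref{lem:division} gives $H(y,\phi_y)-1=-2\partial_r\phi+\sum q_j\partial_j\phi$ with
$q_j|_\cC=0$. By \eqref{eq:parts} the amplitude can be replaced by
\[
-2i\partial_ra+\sum(i\partial_j-b_j)(q_ja)+i(\Delta\phi)a .
\]
On $\cC$ this equals $-2i(\partial_r+c_1)a$, where
$c_1=-\frac12(\sum\partial_jq_j+\Delta\phi)|_\cC$. The first formula now follows from
\eqref{eq:rule}.

In the Dirichlet case the second formula follows from \eqref{eq:trace} and \eqref{eq:rule}, with
$\gamma=1$. In the other cases apply \eqref{eq:trace} to the amplitude
$(i\partial_\nu\phi-\lambda^{-1}K)a$. On $\cC$ we have
$\partial_\nu\phi=\langle\xi,\nu\rangle$, which is nonzero and changes sign under reflection. So
the formula holds with $\gamma=i\langle\xi(\theta,0),\nu\rangle$.
\end{proof}

\subsection{Transport equations}

\begin{Lemma}\label{lem:transport}
Given $p\in C^\infty(\cA)$ and $p'\in C^\infty(Y)$, put
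$e=\frac{2i}{\ell}\big[p'+\int_0^Tp\,dr\big]\in\C$. Then there is $w\in C^\infty(\cA)$ with
\[
\partial_rw=\tfrac i2e+p,\qquad w^\out-w^\inc=p' .
\]
\end{Lemma}

\begin{proof}
Take $w=w^\out+\frac i2er+\int_0^rp\,dr$. The second condition becomes
\[
w^\out\circ R-w^\out=p'\circ R+\tfrac i2eT+\int_0^Tp\,dr .
\]
The right side has mean zero by the choice of $e$, so Lemma \ref{lem:hom} applies.
\end{proof}

We construct $a=\sum_{l<j}\lambda^{-l}a_l$ with $a_l\in C^\infty(\cA)$, and
$e=\sum_{l<j}\lambda^{-l}e_l$ with $e_l\in\C$, by induction on $j\ge1$, so that
\begin{equation}\label{eq:induction}
\lambda^{-1}(\Delta-\lambda^2-\lambda e)\,\cU(a)\equiv\lambda^{-j}\cU(q),\qquad
\cB\,\cU(a)\equiv\lambda^{-j}\cV(q').
\end{equation}
Here $q$ and $q'$ are polynomials in $\lambda^{-1}$ whose coefficients are amplitudes.

For $j=1$ apply Lemma \ref{lem:transport} with $p=-c_1$ and $p'=i\zeta'$. Call the resulting
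number $e_0$, and put $a_0=\exp w$. Then $a_0$ vanishes nowhere, and
\[
-2i(\partial_r+c_1)a_0=e_0a_0,\qquad a_0^\out=e^{i\zeta'}a_0^\inc,\qquad
e_0=-\frac{2\zeta'}{\ell}-\frac{2i}{\ell}\Big[\int_0^Tc_1\,dr\Big].
\]
The first two identities give \eqref{eq:induction}, by Lemma \ref{lem:symbols}. The third is
item (i) of Proposition \ref{prop:quasi}.

Suppose that \eqref{eq:induction} holds for some $j\ge1$. Let $q_0$ and $q_0'$ be the
restrictions to $\cC$ and $\cC_\Gamma$ of the constant terms of $q$ and $q'$. Add
$\lambda^{-j}a_0w$ to $a$ and $\lambda^{-j}e_j$ to $e$. By Lemma \ref{lem:symbols}, $q_0$ and
$q_0'$ become
\[
q_0-a_0(2i\partial_rw+e_j)\qquad\text{and}\qquad q_0'+\gamma a_0^\out(w^\out-w^\inc).
\]
Both vanish if $w$ and $e_j$ are given by Lemma \ref{lem:transport} with $p=-iq_0/(2a_0)$ and
$p'=-q_0'/(\gamma a_0^\out)$. The rule \eqref{eq:rule} then gives \eqref{eq:induction} for $j+1$.

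\subsection{Proof of Proposition \ref{prop:quasi}}

Stop the induction at $j=N>M+n+5$, and put $\cE=\lambda^2+\lambda e$. We first show that
\begin{equation}\label{eq:lower}
\|\cU(a)\|_{L^2(X)}\ge c\lambda^{-n}.
\end{equation}
We use the method of stationary phase \cite[Theorems 7.7.1 and 7.7.5]{Ho} in the following form.
Let $\Im\Phi\ge0$ on an open set of $\R^{2n}$, and let $q$ have compact support there. Suppose
that $\Im\Phi$ and $d\Phi$ vanish simultaneously at exactly one point, and that $\Phi''$ is
invertible at that point. Then
\[
\Big|\int e^{i\lambda\Phi}q\,\Big|=(2\pi/\lambda)^n\big(|\det\Phi''|^{-1/2}|q|+O(\lambda^{-1})\big),
\]
where the right side is evaluated at that point. The estimate is uniform in compact families, and
the integral is $O(\lambda^{-\infty})$ if there is no such point.

Choose $\alpha_0$ with $x(\alpha_0)$ in the interior of $X$. Take the scalar product of $\cU(a)$
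with the bounded function $e^{i\lambda\phi(y,\alpha_0)}$, cut off near $x(\alpha_0)$. The result
is an integral in $(y,\alpha)$ with the phase
$\Phi=\phi(y,\alpha)-\overline{\phi(y,\alpha_0)}$. We have $\Im\Phi=0$ and $d\Phi=0$ exactly when
$y=x(\alpha)=x(\alpha_0)$ and $\xi(\alpha)=\xi(\alpha_0)$. Following the geodesic back to
$\Gamma$ and using the injectivity of $F$, we see that this forces $\alpha=\alpha_0$.

Let $v=(v_y,v_\alpha)\in\C^{2n}$ be in the kernel of $\Phi''$ at this point. Then
$\bar v^T(\Im\Phi'')v=0$. Since $\Im\Phi\ge c\dist(y,x(\alpha_0))^2$, we get $v_y=0$. Then
$\phi_{y\alpha}v_\alpha=0$, and $v=0$ by Lemma \ref{lem:division}. As $a_0(\alpha_0)\ne0$, the
scalar product is at least $c\lambda^{-n}$ in modulus, and \eqref{eq:lower} follows.

By \eqref{eq:induction}, $(\Delta-\cE)\cU(a)=O(\lambda^{1-N})$ on $X$, and $p=\cB\,\cU(a)$ is
$O(\lambda^{2-N})$ in $C^2(\Gamma)$. Subtract from $\cU(a)$ the function $p$ in the Dirichlet
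case, or $\lambda y_np/\partial_\nu y_n$ in the other cases, extended to the collar and
multiplied by a fixed cut-off. This correction is $O(\lambda^{3-N})$ in $C^2(X)$. We obtain a
function $u$ in the domain of $\Delta$ with
\[
\|(\Delta-\cE)u\|_{L^2}=O(\lambda^{5-N}),\qquad\|u\|_{L^2}\ge c\lambda^{-n}/2 .
\]
Since $\Delta$ is self-adjoint,
$\dist(\cE,\Spec\Delta)\le\|(\Delta-\cE)u\|_{L^2}/\|u\|_{L^2}=O(\lambda^{n+5-N})$. This holds
whether or not $\cE$ is real, and it proves (ii). \qed

\section{From quasi-modes to isospectral invariants}\label{sec:iso}

\subsection{Proof of Theorem \ref{th:single}}

\emph{Step 1. Reduction to disjoint tori.}
The function $t\mapsto\beta_t(\omega)$ is $C^1$, so it suffices to show that its derivative
vanishes on a dense set. The tori $B_t^j\Lambda_t(\omega)$ are minimal sets of $P_t$, so any two
of them are equal or disjoint. Let $m(t)$ be the number of distinct ones. It divides $m$. It is
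lower semicontinuous, because disjointness is an open condition. Hence it is locally constant on
an open dense set.

Consider an interval on which $m(t)=m'$. The diffeomorphism $f_t^{-1}B_t^{m'}f_t$ commutes with
the translation by $\omega$, and hence with all translations. It is therefore the translation by
some $\omega'$ with $(m/m')\omega'=\omega$ in $\T^d$. This $\omega'$ is Diophantine, and by
continuity it does not depend on $t$. Replacing $(m,\omega)$ by $(m',\omega')$ multiplies
$\beta_t$ by $m'/m$. So it is enough to prove that $\dot\ell_{t_0}=0$ in the situation of
Section \ref{sec:quasi}.

\medskip\noindent
\emph{Step 2. Trapping.}
For each large $\lambda$ choose $k\in\Z^d$ nearest to $\lambda I_{t_0}$. Choose
$\zeta_0\in[0,2\pi)$ congruent to $\lambda\ell_{t_0}-\langle k,\omega\rangle/m$ modulo $2\pi$.
For $t_0\le t\le t_1:=t_0+1/\lambda$ put
\[
b(t)=k-\lambda I_t,\qquad\zeta(t)=\zeta_0+\lambda(\ell_t-\ell_{t_0}).
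\]
These satisfy \eqref{eq:quant}. They are bounded independently of $\lambda$, because $I_t$ and
$\ell_t$ are $C^1$. Proposition \ref{prop:quasi} with $M=2d_0+1$ gives a continuous function
$\cE(t)=\lambda^2+O(\lambda)$ on $[t_0,t_1]$. By (H$_2$) it stays within $\lambda^{-M}$ of
$\bigcup_j[\mathsf a_j,\mathsf b_j]$.

By (H$_1$), the gaps between these intervals near $\lambda^2$ have length at least
$c'\lambda^{-2d_0}>2\lambda^{-M}$. So $\cE(t)$ stays within $\lambda^{-M}$ of a single interval,
whose length is $o(\lambda)$. Therefore $\cE(t_1)-\cE(t_0)=o(\lambda)$. On the other hand, item
(i) of the proposition gives
\[
\frac{\cE(t_1)-\cE(t_0)}{\lambda}
=-\frac{2\zeta(t_1)}{\ell_{t_1}}+\frac{2\zeta(t_0)}{\ell_{t_0}}+e_*(t_1)-e_*(t_0)+O(\lambda^{-1})
=-\frac{2\dot\ell_{t_0}}{\ell_{t_0}}+o(1).
\]
Letting $\lambda\to\infty$ we obtain $\dot\ell_{t_0}=0$. \qed

\subsection{Proof of item 3 of Theorem \ref{th:main}}

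The set $\Xi$ has density one at each of its points $\omega$. This has the following consequence.
\begin{itemize}
\item[$(*)$] \emph{If a smooth function of $\omega'$ is $O(|\omega'-\omega|^N)$ on $\Xi$, then
its Taylor coefficients of order less than $N$ at $\omega$ vanish.}
\end{itemize}
Indeed, otherwise the lowest nonzero Taylor term would dominate in some open cone with vertex
$\omega$, and $\Xi$ meets this cone arbitrarily close to $\omega$.

By Theorem \ref{th:single}, $\beta_t=\beta_0$ on $\Xi$. Lemma \ref{lem:gradient} then gives
$\langle I_t(\omega)-I_0(\omega),\omega'-\omega\rangle=O(|\omega'-\omega|^2)$ for
$\omega'\in\Xi$. By $(*)$, $I_t(\omega)=I_0(\omega)$. Finally, $L_t(I_t(\omega))$ is constant by
\eqref{eq:L}. \qed

\subsection{Proof of Corollary \ref{cor:BNF}}

Fix $t$ and $\omega\in\Xi$, and let $\chi$ and $L_t$ be a normal form at $\Lambda_t(\omega)$. For
$\omega'\in\Xi$ with $\eta=|\omega'-\omega|$ small, write $\chi^{-1}f_{t,\omega'}=(\varphi,J)$.
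By Theorem \ref{th:KAM}, $\varphi-\id$ and $J-I_t(\omega)$ are $O(\eta)$ in every $C^s$. So
\eqref{eq:BNF} gives, in every $C^s$,
\[
J(\cdot+\omega')-J=O(\eta^\infty),\qquad
\varphi(\cdot+\omega')-\varphi=\nabla L_t(J)+O(\eta^\infty).
\]
By the first relation and Lemma \ref{lem:hom}, $J$ is constant up to $O(\eta^\infty)$. The
constant can be taken to be $I_t(\omega')=[(D\varphi)^TJ]$. Averaging the second relation we get
\[
\nabla L_t(I_t(\omega'))=\omega'+O(\eta^\infty).
\]
In particular, $\omega'-\omega$ lies within $O(\eta^2)$ of the range of
$\partial^2L_t(I_t(\omega))$. By $(*)$ this matrix is invertible. Hence
$(\nabla L_t)^{-1}(\omega')=I_t(\omega')+O(\eta^\infty)=I_0(\omega')+O(\eta^\infty)$. By $(*)$
again, the Taylor series of $(\nabla L_t)^{-1}$ at $\omega$ does not depend on $t$. Together with
item 3 this proves the corollary. \qed

\section{KAM theorem with parameters}\label{sec:KAM}

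It remains to prove Theorem \ref{th:KAM}. We use three standard facts about $C^s$ norms on $\T^d$
(see \cite[Part II]{Ha}).
\begin{itemize}
\item Products satisfy $\|vw\|_s\le C_s(\|v\|_s\|w\|_0+\|v\|_0\|w\|_s)$.
\item If $G$ is smooth and $v$ takes values in a fixed compact set, then
$\|G(\cdot,v)\|_s\le C_s(1+\|v\|_s)$.
\item There are smoothing operators $\Pi_N$, $N\ge1$, such that for $r\le s$
\[
\|\Pi_Nv\|_s\le C_sN^{s-r}\|v\|_r,\qquad\|v-\Pi_Nv\|_r\le C_sN^{r-s}\|v\|_s .
\]
\end{itemize}
Let $\mu$ be as in Lemma \ref{lem:hom} for the class $D$, and put $\sigma=2\mu+1$. Throughout,
$\omega\in D$, and $t$, $|\omega-\omega_0|$ and $\|v\|_\sigma$ are at most a small number
$\epsilon$. In Sections \ref{sub:step} and \ref{sub:iter} the constants do not depend on $t$,
$\omega$, $v$ or $\epsilon$. We write $E=E_{t,\omega}(u)$, and $E'$ for the linearization of
$E_{t,\omega}$ at $u$. Note that $\|E\|_s\le C_s(1+\|v\|_s)$.

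\subsection{The Newton step}\label{sub:step}

Let $U=Du$ and $h_{jl}=\partial_j\partial_lh_t(u,u^+)$, so that
\[
E'\psi=h_{21}^-\psi^-+(h_{22}^-+h_{11})\psi+h_{12}\psi^+ .
\]
Put
\[
a=U^Th_{12}U^+,\qquad\Omega=a-a^T,\qquad\cD w=a(w^+-w)-\big(a(w^+-w)\big)^- .
\]

\begin{Lemma}\label{lem:algebra}
We have $[U^TE]=0$, $\|\Omega\|_0\le C\|E\|_\sigma$, and
\begin{equation}\label{eq:reduce}
U^TE'(Uw)=\cD w+U^T(DE)w+\big(\Omega(w^+-w)\big)^- .
\end{equation}
\end{Lemma}

\begin{proof}
The mean $[U^TE]$ is the mean of the gradient of the periodic function $h_t(u,u^+)$, so it
vanishes. Differentiating $E$ in $\theta$ gives $E'U=DE$. Hence
\[
E'(Uw)=(DE)w+h_{12}U^+(w^+-w)+h_{21}^-U^-(w^--w).
\]
Multiplying by $U^T$ and using $U^Th_{21}^-U^-=(a^T)^-$ we get \eqref{eq:reduce}.

Next, $U^TDE=U^TE'U$ is the sum of $a+(a^T)^-$ and a symmetric matrix. Therefore
\[
\Omega-\Omega^-=U^TDE-(U^TDE)^T .
\]
With $p=\partial_1h_t(u,u^+)$ we have $U^TDp=U^Th_{11}U+a$. Integration by parts shows that
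$[U^TDp]$ is symmetric, so $[\Omega]=0$. The bound on $\Omega$ now follows from
Lemma \ref{lem:hom}.
\end{proof}

For small $\epsilon$ the matrix $a$ is uniformly close to a constant invertible matrix, so $a$
and $[a^{-1}]$ have bounded inverses. If $[U^Tp]=0$, we can thus solve $\cD w=U^Tp$ by two
applications of Lemma \ref{lem:hom}:
\[
q-q^-=U^Tp,\qquad w^+-w=a^{-1}(q+c),\qquad c=-[a^{-1}]^{-1}[a^{-1}q],\qquad [q]=[w]=0 .
\]
The same formulas show that the kernel of $\cD$ consists of the constants. Put $Gp=Uw$. The
estimates for products and compositions give
\begin{equation}\label{eq:tame}
\|w\|_s+\|Gp\|_s\le C_s\big(\|p\|_{s+\sigma}+\|v\|_{s+\sigma}\|p\|_\sigma\big).
\end{equation}
By \eqref{eq:tame} and Lemma \ref{lem:algebra}, the correction $\psi=-GE$ satisfies
\begin{equation}\label{eq:newton}
\|\psi\|_0\le C\|E\|_\sigma,\qquad\|\psi\|_s\le C_s(1+\|v\|_{s+\sigma}),\qquad
\|E+E'\psi\|_0\le C\|E\|_\sigma^2 .
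\end{equation}

\subsection{Iteration}\label{sub:iter}

Let $N_0\ge2$ and $N_{j+1}=N_j^{3/2}$. Put $v_0=0$ and $v_{j+1}=v_j+\Pi_{N_j}\psi_j$, where
$\psi_j$ is the correction for $u_j=\id+v_j$. Write $E_j=E_{t,\omega}(u_j)$ and
$\varepsilon_j=\|E_j\|_0$. The following estimates hold for every $s\ge4\sigma$, with constants
independent of $N_0$ and $j$, as long as the iterates satisfy $\|v_j\|_\sigma\le\epsilon$.

By \eqref{eq:newton}, $1+\|v_{j+1}\|_s\le C_sN_j^\sigma(1+\|v_j\|_s)$. Since
$\prod_{l<j}N_l\le N_j^2$ and $C_s^j=O(N_j)$, this gives $1+\|v_j\|_s\le C_sN_j^{3\sigma}$.
Writing $E_j=\Pi_{N_j}E_j+(1-\Pi_{N_j})E_j$, we find
$\|E_j\|_\sigma\le C_s(N_j^\sigma\varepsilon_j+N_j^{4\sigma-s})$. Therefore
\begin{equation}\label{eq:increment}
\|v_{j+1}-v_j\|_r\le C_{r,s}N_j^r\big(N_j^\sigma\varepsilon_j+N_j^{4\sigma-s}\big)
\qquad\text{for all }r .
\end{equation}
Also $\|(1-\Pi_{N_j})\psi_j\|_0\le C_sN_j^{\sigma-s}\|\psi_j\|_{s-\sigma}\le C_sN_j^{4\sigma-s}$.
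By Taylor's formula,
\[
E_{j+1}=(E_j+E'\psi_j)-E'(1-\Pi_{N_j})\psi_j+O(\|\psi_j\|_0^2),
\]
and \eqref{eq:newton} gives
\begin{equation}\label{eq:error}
\varepsilon_{j+1}\le C_s\big(N_j^{2\sigma}\varepsilon_j^2+N_j^{4\sigma-s}\big).
\end{equation}

Take $s=14\sigma$. If $\varepsilon_j\le N_j^{-6\sigma}$, then \eqref{eq:increment} and
\eqref{eq:error} give
\[
\|v_{j+1}-v_j\|_\sigma\le CN_j^{-4\sigma},\qquad\varepsilon_{j+1}\le CN_j^{-10\sigma}.
\]
Fix $N_0$ so large that $\sum_jCN_j^{-4\sigma}\le\epsilon/2$ and
$CN_j^{-10\sigma}\le N_j^{-9\sigma}=N_{j+1}^{-6\sigma}$. Since
$\varepsilon_0\le C(t+|\omega-\omega_0|)$, we can then fix $\delta$ so that
$\varepsilon_0\le N_0^{-6\sigma}$ whenever $t,|\omega-\omega_0|\le\delta$. By induction,
$\|v_j\|_\sigma\le\epsilon/2$ and $\varepsilon_j\le N_j^{-6\sigma}$ for all $j$.

The decay now improves by itself. Suppose that $\varepsilon_j=O(N_j^{-M})$ with $M\ge6\sigma$.
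Then \eqref{eq:error} with $s$ large gives
$\varepsilon_{j+1}=O(N_j^{2\sigma-2M})=O(N_{j+1}^{-M-2\sigma/3})$. Hence
$\varepsilon_j=O(N_j^{-\infty})$, uniformly in $(t,\omega)$. By \eqref{eq:increment}, $v_j$
converges in $C^\infty$ to a function $v$ for which $u=\id+v$ solves \eqref{eq:EL}. In each $C^s$
these functions are bounded uniformly in $(t,\omega)$.

Equation \eqref{eq:EL} is invariant under translations of $\theta$. Replacing $u$ by
$u(\cdot-[v])$, we obtain a solution $u_{t,\omega}=\id+v_{t,\omega}$ with $[v_{t,\omega}]=0$ and
$\|v_{t,\omega}\|_\sigma\le\epsilon$. It is a diffeomorphism, and $v_{0,\omega_0}=0$ because all
the corrections vanish in that case.

\subsection{Dependence on the parameters}

At a solution $u=u_{t,\omega}$ we have $E=0$ and $\Omega=0$, so \eqref{eq:reduce} reads
$U^TE'(Uw)=\cD w$. Hence every periodic $\psi$ has the form $\psi=GE'\psi+Uc$ with a constant
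vector $c$. If $[\psi]=0$, then $c=-[GE'\psi]$, because $[U]$ is the identity matrix. By
\eqref{eq:tame},
\begin{equation}\label{eq:apriori}
\|\psi\|_s\le C_s\|E'\psi\|_{s+\sigma}\qquad\text{whenever }[\psi]=0 .
\end{equation}

Let $u'=u_{t',\omega'}$, $\psi=u'-u$ and $\eta=|t'-t|+|\omega'-\omega|$. Taylor's formula gives
\begin{equation}\label{eq:difference}
E'\psi=(E_{t,\omega}-E_{t',\omega'})(u')+Q,\qquad\|Q\|_s\le C_s\|\psi\|_0\|\psi\|_s .
\end{equation}
The first term on the right is $O(\eta)$ in every $C^s$. So \eqref{eq:apriori} yields
\[
\|\psi\|_s\le C_s'\,\eta+C_s''\,\|\psi\|_0\|\psi\|_{s+\sigma}.
\]
The constant $C_0''$ involves only the $C^\sigma$ norms of the two solutions, so it does not
depend on $\epsilon$. We may therefore assume that $\epsilon$ was chosen with
$4\epsilon C_0''\le1$. As $\|\psi\|_\sigma\le2\epsilon$, the case $s=0$ gives
$\|\psi\|_0=O(\eta)$. Since $\|\psi\|_{s+\sigma}$ is bounded, we then get $\|\psi\|_s=O(\eta)$
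for every $s$. This is the Lipschitz property.

Finally let $\omega'=\omega$. The quotients $\psi/(t'-t)$ are bounded in $C^\infty$, and hence
relatively compact. By \eqref{eq:difference}, every limit point $\dot v$ as $t'\to t$ satisfies
\[
E'\dot v=-(\partial_tE_{t,\omega})(u),\qquad[\dot v]=0 .
\]
By \eqref{eq:apriori} this problem has at most one solution, so the derivative
$\partial_tv_{t,\omega}$ exists in $C^\infty$. The derivatives are bounded in $C^\infty$, and the
problem they solve depends continuously on $t$. The same compactness and uniqueness argument
therefore shows that they are continuous in $t$. This proves Theorem \ref{th:KAM} and completes
the proof of Theorem \ref{th:main}. \qed

\end{document}
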